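\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}

\title[Generalized Factor Order over an Arbitrary Poset]{The M\"obius Function of Generalized Factor Order over an Arbitrary Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized factor order compares words over a poset $P$ by setting $u\leq w$ when some block of consecutive letters of $w$ dominates $u$ letter by letter. Its M\"obius function was found by Bj\"orner when $P$ is an antichain and, in recursive form, by Willenbring when $P$ is a rooted forest. We give an explicit formula for every $P$ for which the order is locally finite. For meet-semilattices it reduces to a single sum, whose coefficients are signed counts of sumset decompositions and do not depend on $P$. If no letter covers more than $q\geq1$ letters, we show that the M\"obius value, and even the total Betti number, of an interval of length $\ell$ is bounded by $(Cq)^\ell$. This is best possible apart from the absolute constant $C$. Whenever $P$ is not an antichain, exponential growth does occur and the M\"obius function is \#P-hard to compute.
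\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Bj\"orner~\cite{aB93} computed the M\"obius function of factor order, and Willenbring~\cite{rW11} extended the computation to alphabets that are ordered as rooted forests. Willenbring asked whether his recursion could be simplified and whether there is a formula for more general alphabets. We answer both questions with a formula that holds for every alphabet over which the M\"obius function is defined. The structure behind the formula also lets us determine how fast the M\"obius function can grow and how hard it is to compute.

Let $P$ be a nonempty poset, whose elements we call \emph{letters}, and let $P^*$ be the set of finite words over $P$. We write $|w|$ for the length of a word $w$, $w(i)$ for its $i$th letter, and $\emptyset$ for the empty word. Let $\hat P$ be $P$ with a new least element $0$. We put $w(i)=0$ for all integers $i$ outside $\{1,\ldots,|w|\}$.

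An \emph{embedding} of $u$ into $w$ is a word $\eta=0^su0^t$ of length $|w|$ with $\eta(i)\leq w(i)$ for all $i$. If $u\neq\emptyset$, we then say that $u$ \emph{occurs in $w$ at offset $s$}. In \emph{generalized factor order}~\cite{KLRS09}, $u\leq w$ means that an embedding of $u$ into $w$ exists. A nonempty word $p$ with $|p|<|w|$ is an \emph{outer factor} of $w$ if it occurs at both of the offsets $0$ and $|w|-|p|$.

For example, over the chain $\P$ of positive integers, the embeddings of $21$ into $2212$ are $2100$ and $0210$. The word $211$ is an outer factor of $2212$, while $21$ is not.

We assume throughout that each letter has finitely many letters below it. This is exactly the condition for all intervals of $P^*$ to be finite. The M\"obius functions of $P^*$ and $\hat P$ are denoted by $\mu$ and $\hat\mu$, and both vanish on pairs $(x,y)$ with $x\not\leq y$. The \emph{length} $\ell(u,w)$ of an interval $[u,w]$ is the number of covers in its longest chain.

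When $P$ is an antichain, Bj\"orner's formula either gives $\mu(u,w)$ outright or equates it with $\mu(u,p)$ for the longest outer factor $p$ of $w$. In particular, $\mu(u,w)\in\{-1,0,1\}$. The poset $P$ is a \emph{rooted forest} if every letter covers exactly one element of $\hat P$. For these alphabets, Willenbring used the discrete Morse theory of Babson and Hersh~\cite{BH05} to obtain a recursion. It is a sum over triples consisting of a base of $w$, a principal factor of that base, and a primary prefix, and each summand is itself a signed sum of M\"obius values. For the related generalized subword order, McNamara and Sagan~\cite{MS12} found a formula over arbitrary $P$ as a sum of products of quantities computed in $\hat P$. Ours has the same character.

Several earlier ideas are close to ours. Smith~\cite[Section 5.1]{jS19} proved an identity for general pattern posets with the same outline as our recursion~\eqref{rec}. Its coefficients are M\"obius values of auxiliary posets of embeddings, which must then be found for the order at hand, and he applies it to subword order and consecutive patterns. We obtain explicit coefficients directly, by inclusion-exclusion over sets of occurrences as in the cluster method of Goulden and Jackson~\cite{GJ79}. The words $v\oplus T$ of Section~\ref{semi} extend the minimal clusters of Pantone and Vatter~\cite{PV14}, and the weights $\omega$ of Section~\ref{arb} are of the kind found in the M\"obius algebra of a poset~\cite{cG73}.

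We will need three standard facts from poset topology. Fix a field. For a finite poset $Q$, let $\beta(Q)$ be the sum of the reduced Betti numbers of its order complex, so that the empty poset has $\beta=1$. For $x<y$ let $\beta(x,y)$ be the value of $\beta$ on the open interval $(x,y)$, and put $\beta(x,x)=1$.
\begin{enumerate}
\item[(T1)] For $x<y$, the M\"obius value is the reduced Euler characteristic of $(x,y)$~\cite{rS97}. Hence $|\mu(x,y)|\leq\beta(x,y)$.
\item[(T2)] If $f:Q\to Q$ preserves order and some $z\in Q$ satisfies $x\geq f(x)\leq z$ for all $x$, then $Q$ is contractible~\cite{dQ78}.
\item[(T3)] The interior of a product of two intervals of positive length is homeomorphic to the suspension of the join of their interiors~\cite{jW88}. Hence $\beta(x,y)$ is multiplicative on products of intervals.
\end{enumerate}

The paper proceeds as follows. Section~\ref{arb} proves the formula for arbitrary $P$ (Theorem~\ref{main}) and specializes it to forests. Section~\ref{semi} reduces it to a single sum for meet-semilattices, which include $\P$ and all rooted trees (Theorem~\ref{closed}). Section~\ref{size} proves that
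$$|\mu(u,w)|\leq\beta(u,w)\leq(2^{15}q)^{\ell(u,w)}$$
when each letter covers at most $q$ elements of $\hat P$ (Theorem~\ref{upper}). Section~\ref{lower} shows that only the constant in this bound can be improved, and that computing $\mu$ is \#P-hard unless $P$ is an antichain (Theorems~\ref{growth} and~\ref{hard}). Section~\ref{open} lists questions that remain.

\section{Generalized Factor Order on Arbitrary Posets}
\label{arb}

We begin with the ingredients of the formula. The first accounts for the embeddings that remove at most one letter from each end of $w$. Define
$$d(u,w)=\sum_\eta\prod_{i=1}^{|w|}\hat\mu(\eta(i),w(i)),$$
where $\eta$ runs over the distinct words of length $|w|$ among $u$, $0u$, $u0$ and $0u0$. There are at most two terms, and $d(u,w)=0$ unless $u\leq w$ and $|w|-|u|\leq2$.

The second ingredient accounts for repeated occurrences. A \emph{shape} is a finite set of nonnegative integers containing $0$. It is \emph{nontrivial} if it is not $\{0\}$. For $X\subseteq\hat P$ and $z\in P$, let
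$$\omega(X,z)=\sum_{\substack{y\in P\\ y\geq x\text{ for all }x\in X}}\hat\mu(y,z).$$
For a shape $T$ and nonempty words $p$ and $w$ with $|w|=|p|+\max T$, let
$$J_T(p,w)=\prod_{i=1}^{|w|}\omega\bigl(\{p(i-t):t\in T\},\,w(i)\bigr),$$
and put $J_T(p,w)=0$ for all other pairs of words. Thus we lay a copy of $p$ under $w$ at each offset in $T$, and each position contributes a weight that depends only on the letters in that position. Finally, set
$$\kappa(p,w)=\sum_{T\neq\{0\}}(-1)^{|T|}J_T(p,w).$$
If $J_T(p,w)\neq0$, then $p$ occurs in $w$ at every offset in $T$. So $\kappa(p,w)=0$ unless $p$ is an outer factor of $w$.

The next two lemmas take place in the incidence algebra of the poset of nonempty words. Its product is $(fg)(u,w)=\sum_vf(u,v)g(v,w)$, and its zeta function $\zeta$ has inverse $\mu$. Let $Z_T(p,w)$ be $1$ if $|w|=|p|+\max T$ and $p$ occurs in $w$ at every offset in $T$, and $0$ otherwise. The function $Z=Z_{\{0\}}$ is the zeta function of the componentwise order on words of equal length. Therefore $Z^{-1}(v,w)$ equals $\prod_i\hat\mu(v(i),w(i))$ when $|v|=|w|$ and vanishes otherwise. Summing over one letter of $v$ at a time gives
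\begin{equation}
\label{JZ}
Z_TZ^{-1}=J_T.
\end{equation}
Let $L(v,w)$ be $1$ if $v$ is $w$ with its first letter deleted, and $0$ otherwise. Define $R$ in the same way using the last letter. These two functions commute, so
$$F=\sum_{i,j\geq0}L^iR^j$$
is the inverse of $(1-L)(1-R)$.

\begin{Lem}
\label{zeta}
We have $\zeta=(1-\kappa)ZF$.
\end{Lem}

\begin{proof}
Let $O$ be the set of offsets at which $p$ occurs in $w$. The value $(Z_TL^iR^j)(p,w)$ is $1$ if $i+T\subseteq O$ and $i+\max T+|p|+j=|w|$, and it is $0$ otherwise. Hence $(Z_TF)(p,w)$ counts the translates of $T$ contained in $O$. Each nonempty subset of $O$ is a translate of exactly one shape, so
$$\sum_T(-1)^{|T|-1}(Z_TF)(p,w)=\sum_{\substack{S\subseteq O\\|S|\geq1}}(-1)^{|S|-1}=\zeta(p,w).$$
By~\eqref{JZ}, $\sum_T(-1)^{|T|-1}Z_T=(1-\kappa)Z$.
\end{proof}

\begin{Lem}
\label{ends}
On nonempty words, $(ZF)^{-1}=d$.
\end{Lem}

\begin{proof}
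We have $(ZF)^{-1}=(1-L-R+LR)Z^{-1}$, whose value at $(u,w)$ is
$$Z^{-1}(u,w)-\sum_{x\in P}Z^{-1}(xu,w)-\sum_{y\in P}Z^{-1}(uy,w)+\sum_{x,y\in P}Z^{-1}(xuy,w).$$
For every letter $z$ we have $-\sum_{x\in P}\hat\mu(x,z)=\hat\mu(0,z)$. So the four terms are the contributions of $u$, $0u$, $u0$ and $0u0$ to $d(u,w)$.
\end{proof}

We can now give the formula, in both a recursive and an explicit form.

\begin{Thm}
\label{main}
Let $P$ be any poset in which each letter has finitely many letters below it. For all $u,w\in P^*$,
\begin{equation}
\label{rec}
\mu(u,w)=d(u,w)+\sum_p\mu(u,p)\,\kappa(p,w),
\end{equation}
where $p$ runs over the outer factors of $w$. Consequently,
\begin{equation}
\label{expl}
\mu(u,w)=\sum d(u,v_0)\prod_{j=1}^k(-1)^{|T_j|}J_{T_j}(v_{j-1},v_j),
\end{equation}
where the sum is over all $k\geq0$, all nontrivial shapes $T_1,\ldots,T_k$, and all sequences $v_0,\ldots,v_k=w$ in which each word is an outer factor of the next.
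\end{Thm}

\begin{proof}
Lemmas~\ref{zeta} and~\ref{ends} give $\mu(1-\kappa)=d$, which is~\eqref{rec} for nonempty $u$ and $w$. The case $w=\emptyset$ is immediate.

Now let $u=\emptyset$ and $w\neq\emptyset$. The sum $\sum_{v\in P^*}d(v,w)$ adds the products $\prod_i\hat\mu(\eta(i),w(i))$ over all $\eta\in\hat P^{|w|}$ with $\eta(i)\neq0$ for $1<i<|w|$. It vanishes because $\eta(1)$ ranges freely over $\hat P$. Thus $d(\emptyset,w)=-\sum_{v\neq\emptyset}d(v,w)$. Also $\mu(\emptyset,p)=-\sum_{v\neq\emptyset}\mu(v,p)$ for every nonempty $p$. Summing~\eqref{rec} over all nonempty lower words and changing signs therefore gives~\eqref{rec} for $u=\emptyset$.

Outer factors of $w$ are shorter than $w$, so iterating~\eqref{rec} terminates and yields~\eqref{expl}.
\end{proof}

For forests all the weights are $0$ or $1$, and we obtain a simpler replacement for the recursion in~\cite{rW11}.

\begin{Cor}
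\label{forest}
Let $P$ be a rooted forest and let $p$ be an outer factor of $w$. The coefficient of $\mu(u,p)$ in~\eqref{rec} is $\sum_T(-1)^{|T|}$, where $T$ runs over the sets of offsets of $p$ in $w$ such that
\begin{enumerate}
\item $T$ contains $0$ and $|w|-|p|$, and
\item every nonminimal letter $w(i)$ equals $p(i-t)$ for some $t\in T$.
\end{enumerate}
\end{Cor}

\begin{proof}
Let $X\subseteq[0,z]$. Since $[0,z]$ is a chain, the letters $y\leq z$ that are upper bounds of $X$ form an interval $[y_0,z]$. So $\omega(X,z)$ is $1$ if $y_0=z$ and $0$ otherwise. We have $y_0=z$ exactly when $z\in X$ or $z$ is minimal in $P$.
\end{proof}

Willenbring observed that many of his coefficients cancel. In Corollary~\ref{forest}, the coefficient is zero as soon as one nonminimal letter of $w$ is matched exactly by no occurrence of $p$. For an antichain, condition (2) is vacuous. Then $\kappa(p,w)$ is $1$ if $p$ occurs only at the two ends of $w$ and is $0$ otherwise, which recovers Bj\"orner's recursion.

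We end the section with two calculations over the smallest alphabet that is not a rooted forest, in which $c$ covers two minimal letters $a$ and $b$. Here $\hat\mu(0,c)=1$, so $\omega(\{0\},c)=-1$. Omitting the terms with $\kappa=0$, we find
\begin{align*}
\mu(a,cc)&=d(a,cc)+\mu(a,c)\kappa(c,cc)=-2-1=-3,\\
\mu(a,aca)&=d(a,aca)+\mu(a,a)\kappa(a,aca)=-1-1=-2.
\end{align*}

\section{Generalized Factor Order on Semilattices}
\label{semi}

Shapes can be added by the rule $S+T=\{s+t:s\in S,\ t\in T\}$. Both $S$ and $T$ are contained in $S+T$. A nontrivial shape is \emph{irreducible} if it is not a sum of two nontrivial shapes. Define $\alpha(\{0\})=1$, and for nontrivial $T$ let
$$\alpha(T)=\sum_{T=T_1+\cdots+T_k}(-1)^{|T_1|+\cdots+|T_k|},$$
where the sum is over all ordered decompositions into $k\geq1$ nontrivial shapes. An irreducible shape has $\alpha(T)=(-1)^{|T|}$. The decompositions $\{0,1,2\}=\{0,1\}+\{0,1\}$ and $\{0,1,3,4\}=\{0,1\}+\{0,3\}$ give
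$$\alpha(\{0,1,2\})=-1+1=0,\qquad\alpha(\{0,1,3,4\})=1+2=3.$$

Suppose $P$ is a meet-semilattice. By our finiteness assumption, $P$ has a least letter, and every set of letters with an upper bound has a join. For a nonempty word $v$ and a shape $T$, let $v\oplus T$ be the word of length $|v|+\max T$ given by
$$(v\oplus T)(i)=\bigvee\{v(i-t):t\in T,\ 1\leq i-t\leq|v|\}.$$
The empty join is the least letter, and $v\oplus T$ is undefined if one of the joins does not exist. In $\P^*$, for instance, $121\oplus\{0,1\}=1221$ and $3\oplus\{0,1,3,4\}=33133$.

\begin{Lem}
\label{action}
If $P$ is a meet-semilattice, then $J_T(v,w)$ is $1$ when $v\oplus T=w$ and $0$ otherwise. Moreover, $J_SJ_T=J_{S+T}$ for all shapes $S$ and $T$.
\end{Lem}

\begin{proof}
If $z$ is not an upper bound of $X$, then $\omega(X,z)=0$. Otherwise, let $y_0$ be the join in $P$ of $X\setminus\{0\}$. Then $\omega(X,z)=\sum_{y_0\leq y\leq z}\hat\mu(y,z)$, which is $1$ if $y_0=z$ and $0$ if not. This proves the first statement.

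If $v\oplus(S+T)$ is defined, then so is $v\oplus S$, because $S\subseteq S+T$. By associativity of joins, $(v\oplus S)\oplus T$ is therefore defined exactly when $v\oplus(S+T)$ is, and the two words agree.
\end{proof}

All the intermediate words in~\eqref{expl} can now be eliminated.

\begin{Thm}
\label{closed}
Let $P$ be a meet-semilattice. For all $u,w\in P^*$ with $w\neq\emptyset$,
$$\mu(u,w)=\sum_{v\oplus T=w}\alpha(T)\,d(u,v),$$
where $T$ is a shape and $v$ is a nonempty word. Only words with $|u|\leq|v|\leq|u|+2$ contribute.
\end{Thm}

\begin{proof}
By Lemma~\ref{action}, $J_{T_1}\cdots J_{T_k}=J_{T_1+\cdots+T_k}$. Group the terms of~\eqref{expl} according to $v=v_0$ and $T=T_1+\cdots+T_k$.
\end{proof}

Equivalently, $\mu=\sum_T\alpha(T)\,dJ_T$ on nonempty words. This equation makes sense over any alphabet, but Theorem~\ref{closed} gives its full range.

\begin{Prop}
\label{converse}
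If $\mu=\sum_T\alpha(T)\,dJ_T$ on nonempty words, then $P$ is a meet-semilattice.
\end{Prop}

\begin{proof}
Since $d$ is invertible, the hypothesis says that $(1-\kappa)^{-1}=\sum_T\alpha(T)J_T$. Comparing values on words whose lengths differ by $2$ gives $J_{\{0,1\}}^2=J_{\{0,1,2\}}$. Suppose letters $x$ and $y$ have distinct minimal upper bounds $z$ and $z'$. Then $J_{\{0,1,2\}}(xy,xzz'y)=1$. However, $J_{\{0,1\}}^2(xy,xzz'y)=0$, since the middle letter of an intermediate word would lie above $x$ and $y$ and below $z$ and $z'$. Hence any two letters with an upper bound have a join.

Suppose next that $x$ and $y$ are distinct minimal letters, and let $w=xyxxx$. Its only outer factor is $x$, and $\kappa(x,w)=0$, so $(1-\kappa)^{-1}(x,w)=0$. But $\sum_T\alpha(T)J_T(x,w)$ equals
$$\alpha(\{0,4\})+\alpha(\{0,2,4\})+\alpha(\{0,3,4\})+\alpha(\{0,2,3,4\})=1+0-1+1=1.$$
So $P$ has a least letter. The meet of two letters is then the join of their common lower bounds.
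\end{proof}

The coefficients $\alpha(T)$ are themselves M\"obius values. Let $w_T=2\oplus T$ in $\P^*$. This word has a $2$ in position $t+1$ for each $t\in T$ and a $1$ in every other position. If $v\oplus S=w_T$, then $v$ begins and ends with $2$. Since $\hat\mu(0,2)=0$, the only such $v$ with $d(2,v)\neq0$ is $v=2$. Hence
\begin{equation}
\label{principal}
\mu(2,w_T)=\alpha(T).
\end{equation}

Three examples computed recursively in~\cite{rW11} now take one line each:
\begin{align*}
\mu(121,1221)&=d(121,1221)+\alpha(\{0,1\})=3,\\
\mu(2,2212)&=\alpha(\{0,1,3\})=-1,\\
\mu(3,33133)&=\alpha(\{0,1,3,4\})=3.
\end{align*}

\section{The Size of the M\"obius Function}
\label{size}

In this section $P$ is any poset in which each letter covers at most $q$ elements of $\hat P$. It need not be finite or graded. Even for $q=1$, an interval of length $\ell$ can have $\ell!$ maximal chains, so counting chains does not give an exponential bound. We will show instead that the sequences of words appearing in~\eqref{expl} are scarce.

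For $p\leq v$, a \emph{route} from $v$ to $p$ consists of an embedding $\theta$ of $p$ into $v$ and, for each position $i$, a maximal chain of $[\theta(i),v(i)]$ in $\hat P$. Its \emph{size} is the total number of covers in these chains. Let $r(p,v)$ be the number of routes.

\begin{Lem}
\label{route}
Every route from $v$ to $p$ has size at most $\ell(p,v)$. In particular, each embedding of $p$ into $v$ differs from $v$ in at most $\ell(p,v)$ positions, and $|v|-|p|\leq\ell(p,v)$.
\end{Lem}

\begin{proof}
Descend the chains one cover at a time. Treat the positions of the leading zeros of $\theta$ from left to right, then those of any remaining zeros from right to left, and then the other positions. Every step produces an embedding of a strictly smaller word in $[p,v]$.
\end{proof}

A \emph{tower} in $[u,w]$ is a sequence $u\leq v_0<v_1<\cdots<v_k=w$, with $k\geq0$, such that $v_{j-1}$ has at least two embeddings into $v_j$ for $1\leq j\leq k$. We always put $v_{-1}=u$. The next proposition rests on the observation that a word with two embeddings into a slightly larger word is nearly periodic, and so has a short description.

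\begin{Prop}
\label{count}
If $u\leq w$ and $\ell=\ell(u,w)$, then
$$\sum_{\text{towers}}\ \prod_{j=0}^kr(v_{j-1},v_j)\leq(2^{14}q)^\ell.$$
\end{Prop}

\begin{proof}
The case $\ell=0$ is trivial, so let $\ell\geq1$. The left side counts towers equipped with a route from $v_j$ to $v_{j-1}$ for each $0\leq j\leq k$. We encode such an object in four steps.

\emph{Step 1: lengths and offsets.} The numbers $|v_0|,\ldots,|v_{k-1}|$ form a subset of $\{|u|,\ldots,|w|-1\}$, for which there are at most $2^\ell$ choices. Let $\delta_j=|v_j|-|v_{j-1}|$. Record the offset used by each route (none is needed for the empty word). For $j\geq1$, also record one other offset of $v_{j-1}$ in $v_j$. There are at most $\prod_j(\delta_j+1)^2\leq4^\ell$ choices.

\emph{Step 2: chains.} Composing the embeddings of the routes gives embeddings $\eta_j$ of $v_j$ into $w$ with
$$\eta_{-1}(i)\leq\eta_0(i)\leq\cdots\leq\eta_k(i)=w(i)\quad\text{for all }i.$$
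Step 1 determines $\eta_{-1}$. In position $i$, the chains of the routes concatenate to a maximal chain $C_i$ of $[\eta_{-1}(i),w(i)]$ containing every $\eta_j(i)$. Together the $C_i$ form a route from $w$ to $u$. Building them from the top down, one position after another, takes at most $\ell$ choices of a covered element by Lemma~\ref{route}. So there are at most $q^\ell$ possibilities. It remains to encode $\eta_0,\ldots,\eta_{k-1}$, since these will determine the tower and its routes.

\emph{Step 3: an order of encoding.} For $0\leq j<k$, give the index $j$ the weight $\ell_j=\ell(v_j,v_{j+1})\geq1$. The set $I_0=\{0,\ldots,k-1\}$ has total weight at most $\ell$. Given $I_s$, list it in increasing order, and let $I_{s+1}$ consist of either the odd-numbered or the even-numbered terms, chosen so as to have at most half the weight of $I_s$. Then $I_s$ has weight at most $2^{-s}\ell$, so $I_\ell$ is empty. There are at most $2^\ell$ choices for $I_1,\ldots,I_\ell$.

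\emph{Step 4: breaks.} For $0\leq j<k$, the two offsets from Step 1 give a known integer $t_j\neq0$ such that
$$\eta_j(i)\leq\eta_{j+1}(i)\quad\text{and}\quad\eta_j(i-t_j)\leq\eta_{j+1}(i)\quad\text{for all }i\in\mathbb Z.$$
Call $i$ a \emph{break} of $\eta_j$ if $\eta_j(i)\neq\eta_j(i-t_j)$. At a break, one of the two inequalities is strict. By Lemma~\ref{route}, $\eta_j$ has at most $2\ell_j$ breaks.

For $s=\ell-1,\ldots,0$ in turn, we encode the $\eta_j$ with $j\in I_s\setminus I_{s+1}$. At this stage the embeddings with indices in $I_{s+1}\cup\{-1,k\}$ are known. For each new index $j$, let $j^-<j<j^+$ be the nearest known indices. Let $\Omega$ be the set of triples $(j,i,x)$ such that $j$ is new, $x\in C_i$, and
$$\eta_{j^-}(i)\leq x\leq\eta_{j^+}(i),\qquad\eta_{j^-}(i)\neq\eta_{j^+}(i).$$
This set is already known. Any two new indices are separated by a known index, so the segments of $C_i$ belonging to different $j$ share no covers. A segment with $m\geq1$ covers has at most $2m$ elements. Hence $|\Omega|\leq2\ell$.

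Record the triples $(j,i,\eta_j(i))\in\Omega$ for which $i$ is a break of $\eta_j$. There are at most $2^{-s}\cdot2\ell$ of them, and they determine each new $\eta_j$ as follows. If $\eta_{j^-}(i)=\eta_{j^+}(i)$, then $\eta_j(i)$ is this common value. If not, and a triple $(j,i,x)$ was recorded, then $\eta_j(i)=x$. In the remaining case, $\eta_j(i)=\eta_j(i-t_j)$. This rule terminates because $t_j\neq0$ and $\eta_j$ vanishes outside $\{1,\ldots,|w|\}$.

For $0<\lambda\leq1$, the number of subsets of size at most $\lambda n$ in a set of size at most $n$ is at most $\lambda^{-\lambda n}(1+\lambda)^n\leq(e/\lambda)^{\lambda n}$. So the number of choices in Step 4 is at most
$$\prod_{s\geq0}(2^se)^{2\ell/2^s}=(2e)^{4\ell}<2^{10\ell}.$$
The four steps together allow at most $8^\ell\cdot q^\ell\cdot2^\ell\cdot2^{10\ell}=(2^{14}q)^\ell$ codes.
\end{proof}

Next we show that towers control the homology of an interval. For $p<v$, let $K(p,v)$ be the subposet of $(p,v)$ consisting of the words with exactly one embedding into $v$. The following filtration is in the spirit of the lexicographic arguments of~\cite{BH05} and~\cite{rW11}.

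\begin{Lem}
\label{filter}
If $u<w$, then
$$\beta(u,w)\leq\sum_{\substack{\text{towers}\\v_0>u}}\ \prod_{j=0}^k\beta(K(v_{j-1},v_j)).$$
\end{Lem}

\begin{proof}
Let $\sigma$ be a possibly empty chain in $(u,w)$. Put $y_0=w$. As long as $\sigma$ has an element with at least two embeddings into $y_j$, let $y_{j+1}$ be the largest such element. If the process stops at $y_k$, put $y_{k+1}=u$, and call $(y_1,\ldots,y_{k+1})$ the \emph{type} of $\sigma$. The sequence $y_k,\ldots,y_0$ is a tower. The chains of this type are exactly the sets
$$\{y_1,\ldots,y_k\}\cup\sigma_0\cup\cdots\cup\sigma_k,$$
where each $\sigma_j$ is a possibly empty chain in $K(y_{j+1},y_j)$.

Order the types lexicographically, using a linear extension of $[u,w]$. Deleting an element of some $\sigma_j$ preserves the type. Deleting $y_j$ preserves $y_1,\ldots,y_{j-1}$ and replaces $y_j$ with a smaller word, so it lowers the type. The types therefore filter the augmented chain complex of $(u,w)$ by subcomplexes. Up to signs and a shift in degree, the quotient belonging to a type is the tensor product of the augmented chain complexes of the posets $K(y_{j+1},y_j)$. The result follows from the K\"unneth formula and the long exact sequences of the filtration.
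\end{proof}

To estimate the factors in Lemma~\ref{filter}, let $c(x,z)$ be the number of chains in the interval $[x,z]$ of $\hat P$ that contain $z$. Write $\hat\beta$ for the function $\beta$ on intervals of $\hat P$. Since $\hat\beta(y,z)$ is at most the number of chains with least element $y$ and greatest element $z$,
\begin{equation}
\label{local}
\sum_{x\leq y\leq z}|\hat\mu(y,z)|\leq\sum_{x\leq y\leq z}\hat\beta(y,z)\leq c(x,z).
\end{equation}
Define
$$W(p,v)=\sum_\theta\prod_{i=1}^{|v|}c(\theta(i),v(i)),$$
where $\theta$ runs over the embeddings of $p$ into $v$. A maximal chain with $m$ covers has $2^m$ subchains containing its top. So Lemma~\ref{route} gives $W(p,v)\leq2^{\ell(p,v)}r(p,v)$, and Proposition~\ref{count} gives
\begin{equation}
\label{Wsum}
\sum_{\text{towers}}\ \prod_{j=0}^kW(v_{j-1},v_j)\leq(2^{15}q)^{\ell(u,w)}.
\end{equation}

\begin{Lem}
\label{unique}
If $p<v$, then $\beta(K(p,v))\leq W(p,v)$.
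\end{Lem}

\begin{proof}
Let $E$ be the set of embeddings of nonempty words into $v$, ordered componentwise. Let $U\subseteq E$ consist of the embeddings of the words in $K(p,v)\cup\{v\}$. Since embeddings compose, sending a word to its unique embedding is an isomorphism from $K(p,v)\cup\{v\}$ to $U$. Also, $U$ is an upper set of $E$, because two embeddings of a word induce two embeddings of any nonempty word below it.

Build $U\setminus\{v\}$ from the empty poset by adding one element at a time, larger elements first. Adding $\eta$ attaches a cone over the open interval $(\eta,v)$ of $E$, which increases $\beta$ by at most $\beta_E(\eta,v)$. As $\beta_E(v,v)=1$, we get
$$\beta(K(p,v))\leq\sum_{\eta\in U}\beta_E(\eta,v).$$

We claim that $\beta_E(\eta,v)\leq\prod_i\hat\beta(\eta(i),v(i))$. The interval $[\eta,v]$ of $E$ is a product of the intervals $[\eta(i),v(i)]$ with $\eta(i)\neq0$, a factor for the leading zeros, and a factor for the trailing zeros. If there are $s$ leading zeros, their factor consists of the words $\xi=0\cdots0x$ of length $s$, with $x\in P^*$, that lie componentwise below $v(1)\cdots v(s)$. It is a point for $s=0$ and is $[0,v(1)]$ for $s=1$. For $s\geq2$, its interior is contractible by (T2), applied to
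$$\xi\geq0^{s-1}\xi(s)\leq0^{s-1}v(s).$$
The trailing zeros behave symmetrically, so the claim follows from (T3).

Every $\eta\in U$ lies componentwise above some embedding $\theta$ of $p$. Summing the claim over $\eta$ and applying~\eqref{local} completes the proof.
\end{proof}

\begin{Thm}
\label{upper}
Suppose each letter of $P$ covers at most $q$ elements of $\hat P$. Then every interval $[u,w]$ of length $\ell$ in $P^*$ satisfies
$$|\mu(u,w)|\leq\beta(u,w)\leq(2^{15}q)^\ell.$$
Moreover, the absolute values of the terms in~\eqref{expl} sum to at most $(2^{16}q)^\ell$.
\end{Thm}

\begin{proof}
The first statement is trivial for $u=w$. For $u<w$ it follows from (T1), Lemmas~\ref{filter} and~\ref{unique}, and~\eqref{Wsum}.

In a nonzero term of~\eqref{expl}, the words $v_0,\ldots,v_k$ form a tower. By~\eqref{local}, $|d(u,v_0)|\leq W(u,v_0)$. Using the embedding at offset $0$, we also get $|J_{T_j}(v_{j-1},v_j)|\leq W(v_{j-1},v_j)$. Since $\max T_j=|v_j|-|v_{j-1}|$, each tower allows at most $2^{|w|-|u|}\leq2^\ell$ choices of shapes. Now apply~\eqref{Wsum}.
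\end{proof}

\section{Lower Bounds and Complexity}
\label{lower}

Suppose $P$ is not an antichain. Then it has a minimal letter, which we call $1$, covered by another letter, which we call $2$. We use the words $w_T$ of Section~\ref{semi} over these two letters. For a shape $A$ and a finite nonempty set $G$ of nonnegative integers, let
$$\varphi(A,G)=\sum_{B:\ A+B=G}(-1)^{|B|}.$$
Every set $B$ in this sum is contained in $G$, because $0\in A$. Both theorems of this section come from realizing $\varphi$ as a M\"obius value.

\begin{Prop}
\label{gadget}
Let $A$ be irreducible. Put
$$m=\max(A\cup G),\quad N=2m+3,\quad H=A\cup(N+G),\quad D=\max H-\max A.$$
Then $\alpha(H)=(-1)^{|H|}-2(-1)^{|A|}\varphi(A,G)$, and in $P^*$ we have
$$\mu(1^Dw_A1^D,\,1^Dw_H1^D)=-\varphi(A,G).$$
\end{Prop}

\begin{proof}
Suppose $H=S+T$ with $S$ and $T$ nontrivial. Both are subsets of $H$. Since $2m<N\leq\max H<2N$, exactly one of them has elements of size at least $N$. Say $S\subseteq A$ and $T=C\cup(N+B)$, with $C\subseteq A$ and $B\subseteq G$. Separating the sums below $N$ from the others gives $S+C=A$ and $S+B=G$. As $A$ is irreducible, $S=A$ and $C=\{0\}$. Conversely, every $B$ with $A+B=G$ gives a decomposition
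\begin{equation}
\label{decomp}
H=A+\bigl(\{0\}\cup(N+B)\bigr).
\end{equation}
The second summand is irreducible, since its nonzero elements lie in $[N,2N)$. So the only decompositions of $H$ are $H$ itself and those in~\eqref{decomp}, in either order. This proves the formula for $\alpha(H)$.

Let $u=1^Dw_A1^D$ and $w=1^Dw_H1^D$, so that $|w|-|u|=D$. If $u\leq x\leq w$, embed $u$ into $x$ and $x$ into $w$. A letter of $x$ aligned with a letter of $u$ lies in $[1,2]=\{1,2\}$. Every other letter of $x$ is aligned with one of the first or last $D$ letters of $w$, and so equals $1$. We may therefore assume that $P$ is the chain $1<2$ and use Theorem~\ref{closed}.

The solutions of $v\oplus T=w$ are given by $v=1^Dw_S1^D$ with $S+T=H$. If $d(u,v)\neq0$, then $\max A\leq\max S\leq\max A+2<N$. By the first paragraph, $S=A$ and $T$ is the second summand in~\eqref{decomp}. Each $B$ with $A+B=G$ thus contributes $\alpha(T)d(u,u)=(-1)^{|B|+1}$.
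\end{proof}

Let $M(q,\ell)$ be the largest value of $|\mu(u,w)|$ on intervals of length at most $\ell$, over all alphabets in which each letter covers at most $q$ elements of $\hat P$.

\begin{Thm}
\label{growth}
If $P$ is not an antichain, then for every $k\geq1$ there is an interval of length $54k-9$ in $P^*$ with M\"obius value $-2^k$. For all $q\geq1$ and $\ell\geq2$,
$$\max\bigl\{2^{\lfloor\ell/54\rfloor},\,(q-1)^{\ell-1}\bigr\}\leq M(q,\ell)\leq(2^{15}q)^\ell.$$
\end{Thm}

\begin{proof}
The shape $A=\{0,1,3\}$ is irreducible. We have $A+B=\{0,\ldots,11\}$ if and only if $\{0,7,8\}\subseteq B\subseteq\{0,\ldots,8\}$ and $B$ meets each of
$$\{1,2\},\quad\{1,3,4\},\quad\{2,4,5\},\quad\{3,5,6\}.$$
Adding or removing $6$ cancels the solutions that contain $3$ or $5$. The other solutions consist of $\{0,6,7,8\}$ and at least two of $1,2,4$. Hence $\varphi(A,\{0,\ldots,11\})=3-1=2$.

Now let $G=\{0,\ldots,11\}+\{0,14,\ldots,14(k-1)\}$. A translate of $A$ inside $G$ lies within one of its $k$ blocks, so $\varphi(A,G)=2^k$. In Proposition~\ref{gadget} we have $m=14k-3$ and $D=42k-9$. The resulting interval has M\"obius value $-2^k$, and its length is the difference of the letter sums, $D+|G|=54k-9$.

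Taking $P$ to be a two-element chain gives the first lower bound on $M(q,\ell)$. For the second, let $P$ be the ordinal sum of $\ell-1$ antichains of size $q$ and a top letter $z$. Then $[\emptyset,z]\cong\hat P$ has length $\ell$ and M\"obius value $\pm(q-1)^{\ell-1}$. The upper bound is Theorem~\ref{upper}.
\end{proof}

In particular, for any fixed finite $P$, the maximum of $|\mu|$ on intervals of length at most $\ell$ is $1$ if $P$ is an antichain and $2^{\Theta(\ell)}$ otherwise.

Over a fixed finite alphabet, the formulas of Bj\"orner and of McNamara and Sagan can be evaluated in polynomial time. Our last theorem shows that no such simplification should be expected here. We use the theorem of Roune and S\'aenz-de-Cabez\'on~\cite{RS13} that computing the reduced Euler characteristic of a simplicial complex from its vertices and facets is \#P-hard. In a related direction, Kim and Roush~\cite{KR05} proved that deciding whether a shape is reducible is NP-complete.

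\begin{Thm}
\label{hard}
For every fixed $P$ that is not an antichain, computing $\mu(u,w)$ is \#P-hard, even for words in the letters $1$ and $2$. If $P$ is also a rooted forest, this remains true when $u$ is the single letter $2$.
\end{Thm}

\begin{proof}
Let $\Gamma$ be a complex with vertex set $Y=\{1,\ldots,n\}$, $n\geq1$, and facets $\tau_1,\ldots,\tau_f$. We may assume that no facet is all of $Y$. Put $z_j=j(n+1)$ and
$$X=\{0\}\cup\{z_j-i:1\leq j\leq f,\ i\in Y\setminus\tau_j\},\qquad X'=(X+Y)\setminus\{z_1,\ldots,z_f\}.$$
The differences $z_j-i$ with $i\in Y$ are positive and distinct. So a set $\sigma\subseteq Y$ satisfies $\{z_1,\ldots,z_f\}\subseteq X+\sigma$ exactly when $\sigma\notin\Gamma$.

Place these sets on the first axis of $\mathbb Z^4$, and let $e_1,e_2,e_3$ be the other unit vectors. The \emph{layer} of a vector is its projection onto their span. Define
\begin{align*}
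A&=X\cup\{e_1,e_2,e_3\},\\
B_0&=(X'-e_1)\cup(Y+e_1-e_2)\cup(Y+e_2-e_3)\cup(Y+e_3-e_2),\\
G&=A+(B_0\cup Y).
\end{align*}
The following table lists the layers of the sums that make up $G$.
$$\begin{array}{c|cccc}
 & X & e_1 & e_2 & e_3\\ \hline
Y & 0 & e_1 & e_2 & e_3\\
X'-e_1 & -e_1 & 0 & \underline{e_2-e_1} & e_3-e_1\\
Y+e_1-e_2 & e_1-e_2 & \underline{2e_1-e_2} & e_1 & e_1-e_2+e_3\\
Y+e_2-e_3 & e_2-e_3 & e_1+e_2-e_3 & \underline{2e_2-e_3} & e_2\\
Y+e_3-e_2 & e_3-e_2 & e_1-e_2+e_3 & e_3 & \underline{2e_3-e_2}
\end{array}$$

Suppose $b+A\subseteq G$. The layers of $b$ and of all three vectors $b+e_i$ appear in the table, which forces the layer of $b$ to be in the column headed $X$. If that layer is $0$, then $b+e_1\in G$ implies $b\in Y$. In the other four cases, the underlined layer in the same row shows that $b\in B_0$. Each underlined layer appears only once, so every element of $B_0$ is needed to cover $G$. Finally, $A+B_0=G\setminus\{z_1,\ldots,z_f\}$. Therefore the solutions of $A+B=G$ are the sets $B_0\cup\sigma$ with $\sigma\subseteq Y$ and $\sigma\notin\Gamma$, and
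$$\sum_{B:\ A+B=G}(-1)^{|B|}=(-1)^{|B_0|}\sum_{\sigma\notin\Gamma}(-1)^{|\sigma|}=(-1)^{|B_0|}\tilde\chi(\Gamma).$$

The set $A$ is irreducible. Indeed, if $A=S+T$ with $0\in S\cap T$, then one summand, say $S$, contains $e_1$, and $e_1+T\subseteq A$ forces $T=\{0\}$.

Translate $G$ by $e_1+e_2+e_3$, which does not change the signed count. All coordinates in $A\cup G$ now lie in $[0,h)$ for an integer $h$ polynomial in $n$ and $f$. Read each vector as a four-digit integer in base $2h$. Sums of two elements involve no carries, so irreducibility and the signed count are preserved. We obtain an irreducible shape $A$ and a set $G$, with elements less than $(2h)^4$, such that $\varphi(A,G)=(-1)^{|B_0|}\tilde\chi(\Gamma)$.

Proposition~\ref{gadget} now produces words of polynomial length whose M\"obius value determines $\tilde\chi(\Gamma)$. If $P$ is a rooted forest, then $1$ is the only letter below $2$. So $\mu(2,w_H)=\alpha(H)$ by~\eqref{principal}, and this value also determines $\tilde\chi(\Gamma)$.
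\end{proof}

\section{Future Research and Open Problems}
\label{open}

\subsection{The Growth Constant}

By Theorem~\ref{growth}, the rate $\gamma(q)=\limsup_\ell M(q,\ell)^{1/\ell}$ exceeds $1$ and has order $q$. We have not determined its value, and we did not try to optimize the constants $2^{15}$ and $54$. It would be interesting to find $\gamma(1)$, the rate for rooted forests, and to decide whether $\gamma(q)/q$ tends to $1$.

\subsection{The Coefficients $\alpha(T)$}

One function on finite sets of integers governs generalized factor order over all meet-semilattices. Although it is hard to compute, its extremal and typical behavior may be accessible. How large can $|\alpha(T)|$ be when $\max T=n$, and for how many such shapes does it vanish?

\begin{thebibliography}{99}

\bibitem{BH05}
{\sc Babson, E., and Hersh, P.}
\newblock Discrete {M}orse functions from lexicographic orders.
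\newblock {\em Trans. Amer. Math. Soc. 357}, 2 (2005), 509--534.

\bibitem{aB93}
{\sc Bj{\"o}rner, A.}
\newblock The {M}\"obius function of factor order.
\newblock {\em Theoret. Comput. Sci. 117}, 1-2 (1993), 91--98.

\bibitem{GJ79}
{\sc Goulden, I.~P., and Jackson, D.~M.}
\newblock An inversion theorem for cluster decompositions of sequences with distinguished subsequences.
\newblock {\em J. London Math. Soc. (2) 20} (1979), 567--576.

\bibitem{cG73}
{\sc Greene, C.}
\newblock On the {M}\"obius algebra of a partially ordered set.
\newblock {\em Adv. Math. 10} (1973), 177--187.

\bibitem{KR05}
{\sc Kim, K.~H., and Roush, F.~W.}
\newblock Factorization of polynomials in one variable over the tropical semiring.
\newblock \texttt{arXiv:math/0501167}.

\bibitem{KLRS09}
{\sc Kitaev, S., Liese, J., Remmel, J., and Sagan, B.~E.}
\newblock Rationality, irrationality, and {W}ilf equivalence in generalized factor order.
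\newblock \texttt{arXiv:0806.3469}.

\bibitem{MS12}
{\sc McNamara, P. R.~W., and Sagan, B.~E.}
\newblock The {M}\"obius function of generalized subword order.
\newblock {\em Adv. Math. 229}, 5 (2012), 2741--2766.

\bibitem{PV14}
{\sc Pantone, J., and Vatter, V.}
\newblock On the rearrangement conjecture for generalized factor order over $\mathbb P$.
\newblock \texttt{arXiv:1403.5014}.

\bibitem{dQ78}
{\sc Quillen, D.}
\newblock Homotopy properties of the poset of nontrivial $p$-subgroups of a group.
\newblock {\em Adv. Math. 28} (1978), 101--128.

\bibitem{RS13}
{\sc Roune, B.~H., and S\'aenz-de-Cabez\'on, E.}
\newblock Complexity and algorithms for {E}uler characteristic of simplicial complexes.
\newblock {\em J. Symbolic Comput. 50} (2013), 170--196.

\bibitem{jS19}
{\sc Smith, J.~P.}
\newblock On the {M}\"obius function and topology of general pattern posets.
\newblock \texttt{arXiv:1705.08676}.

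\bibitem{rS97}
{\sc Stanley, R.~P.}
\newblock {\em Enumerative combinatorics. {V}ol. 1}.
\newblock Cambridge University Press, Cambridge, 1997.

\bibitem{jW88}
{\sc Walker, J.~W.}
\newblock Canonical homeomorphisms of posets.
\newblock {\em European J. Combin. 9} (1988), 97--107.

\bibitem{rW11}
{\sc Willenbring, R.}
\newblock The {M}\"obius function of generalized factor order.
\newblock \texttt{arXiv:1108.3899}.

\end{thebibliography}

\end{document}
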